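# Scalar conservation laws with BV flux: well-posedness and vanishing viscosity without non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $\partial_tu+\operatorname{div}_xA(t,x,u)=0$ in any dimension. The flux is Lipschitz in $u$ and of bounded variation in $(t,x)$, and its divergence has no Cantor part. We prove $L^1$ contraction for bounded entropy solutions, strong convergence of the standard vanishing viscosity approximation, and existence for general complete dissipative interface conditions. The interface may be any countably rectifiable set. We assume neither $BV$ regularity of the solutions nor any genuine nonlinearity of the flux.

## 1. Introduction

We study
$$\partial_tu+\operatorname{div}_xA(t,x,u)=0\quad\text{in }Q=(0,\infty)\times\mathbb R^n,\qquad u(0,\cdot)=u_0 .$$

### 1.1. Known results

Crasta, De Cicco and De Philippis [CDD] proved $L^1$ contraction for $BV$ entropy solutions when $A=A(x,u)$ is $SBV$ in $x$, is $C^1$ in $u$, and has a jump set of finite measure. They did not address existence. The strongest other results are of two kinds.

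*Rough fluxes with genuine nonlinearity.* Crasta, De Cicco, De Philippis and Ghiraldin [CDDG] proved uniqueness of bounded solutions for genuinely nonlinear $SBV$ fluxes. Their interface conditions are the dissipative germs of Andreianov, Karlsen and Risebro [AKR]. They left existence open [CDDG, Remark 2.10]. Panov [P2] constructed solutions for non-degenerate rough fluxes, but in a class where uniqueness can fail.

*Piecewise regular fluxes.* For the vanishing viscosity germ, well-posedness was proved for regular interfaces in [AKR0], and in more general geometries under non-degeneracy in [AM] and [M1]. Mitrović [M2] recently removed non-degeneracy for autonomous fluxes with $C^2$ branches, separated by interfaces that are $C^2$ outside a closed $\mathcal H^{n-1}$-null set. For curved interfaces, [AM], [M1] and [M2] use viscous approximations adapted to the geometry. General $BV$ fluxes are explicitly left aside in [AM] and [M2].

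### 1.2. Setting

We normalize the range of the solutions to $[0,1]$. Write $N=n+1$, $X=(t,x)$, $F(X,k)=(k,A(X,k))$, $\mathcal H=\mathcal H^n$ and $u\wedge k=\min(u,k)$. The operators $\operatorname{div}$ and $D$ act in $X$. We assume:

* **(A1)** $A:Q\times[0,1]\to\mathbb R^n$ is bounded, Borel, and $\Lambda$-Lipschitz in $k$.
* **(A2)** $DF(\cdot,k)=M(\cdot,k)\,\sigma$ for all $k$. Here $\sigma\ge0$ is a measure, finite on bounded subsets of $Q$, and $M$ is a bounded Borel matrix field, continuous in $k$.
* **(A3)** The singular parts of the measures $\operatorname{div}F(\cdot,k)$ are concentrated on a countably $\mathcal H$-rectifiable Borel set $J$.

Condition (A3) says that the divergence has no Cantor part. The full derivative may have one. We write $d(X,k)$ for the density of the absolutely continuous part of $\operatorname{div}F(\cdot,k)$. For existence we add the usual invariance condition:

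* **(A4)** $\operatorname{div}_xA(\cdot,0)=\operatorname{div}_xA(\cdot,1)=0$.

For example, (A1)–(A3) hold for $\widehat A(b(t,x),u)$ with $\widehat A\in C^1$ and $b\in SBV_{loc}\cap L^\infty(\mathbb R^N)$. They also hold for finite sums $\sum b_i(t,x)f_i(u)$, where the $f_i$ are Lipschitz, $b_i\in BV_{loc}\cap L^\infty(\mathbb R^N)$, and $\operatorname{div}_xb_i$ has no Cantor part.

**Traces.** Let $\Gamma$ be a $C^1$ hypersurface with local sides $\Omega^\pm$ and unit normal $\xi$ pointing into $\Omega^+$. At $\mathcal H$-a.e. $Y\in\Gamma$ the flux has one-sided approximate limits $F^\pm(Y,k)$ [AFP, Theorem 3.77]. By (A1) these limits are uniform in $k$. Put $a^\pm(Y,k)=F^\pm(Y,k)\cdot\xi(Y)$.

A bounded field $V$ whose divergence is a Radon measure has weak normal traces $\operatorname{Tr}^\pm V$, bounded by $\|V\|_\infty$ and defined by
$$\operatorname{div}(1_{\Omega^\pm}V)=(\operatorname{div}V)\llcorner\Omega^\pm\pm\operatorname{Tr}^\pm V\;\mathcal H\llcorner\Gamma .\tag{1.1}$$
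The traces agree a.e. on the intersection of two equally oriented hypersurfaces. They are therefore defined on $J$, once a Borel orientation is fixed [ACM, §3]. All notions below are invariant under a change of orientation.

**Germs** [AKR]. Fix $Y$. For pairs $u=(u^-,u^+)$ and $w=(w^-,w^+)$ in $[0,1]^2$ set
$$P(u,w)=a^+(u^+\wedge w^+)-a^-(u^-\wedge w^-).$$
A *germ* is a set $\mathcal G\subset[0,1]^2$ such that $a^-(k^-)=a^+(k^+)$ and $P(k,l)\ge0$ for all $k,l\in\mathcal G$. These are the Rankine–Hugoniot and $L^1$-dissipativity conditions. A germ is *maximal* if it lies in no larger germ.

Let $G^\pm$ be the Godunov fluxes: $G^\pm(r,s)=\min_{[r,s]}a^\pm$ if $r\le s$, and $G^\pm(r,s)=\max_{[s,r]}a^\pm$ if $r\ge s$. We call $k\in\mathcal G$ a *Riemann trace* of $u$ if
$$G^-(u^-,k^-)=a^-(k^-)=a^+(k^+)=G^+(k^+,u^+).$$
The germ is *complete* if every $u\in[0,1]^2$ has a Riemann trace. The common value above is then denoted $g(u)$; it is well defined by Lemma 1. The *vanishing viscosity germ* is
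$$\mathcal G_{vv}=\{k:\ a^-(k^-)=G^-(k^-,p)=G^+(p,k^+)=a^+(k^+)\text{ for some }p\in[0,1]\}.$$

**Definition.** Let a germ $\mathcal G(Y)$ be given for a.e. $Y\in J$. A function $u\in C([0,\infty);L^1_{loc}(\mathbb R^n))$ with $0\le u\le1$ is a *$\mathcal G$-solution* if the following hold.

* **(E1)** $\operatorname{div}F(\cdot,u)=0$, and there is a Radon measure $m\geq0$ concentrated on $J$ such that $\operatorname{div}F(\cdot,u\wedge k)\ge1_{u>k}\,d(\cdot,k)-m$ for all $k$.
* **(E2)** For a.e. $Y\in J$ there is $(u^-,u^+)\in\mathcal G(Y)$ such that $\operatorname{Tr}^\pm F(\cdot,u\wedge k)(Y)=a^\pm(Y,u^\pm\wedge k)$ for all $k$.

Condition (E1) is Kruzhkov's condition away from $J$. Condition (E2) says that the traces of $u$ lie in the germ, up to intervals on which the normal flux is constant (see §8).

### 1.3. Main result

**Theorem.** *Assume (A1)–(A3).*

**(a)** *For any family of germs, any two $\mathcal G$-solutions $u,w$ satisfy*
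$$\int_{B_R}(u-w)_+(t,x)\,dx\le\int_{B_{R+\Lambda t}}(u-w)_+(0,x)\,dx\qquad\text{for all }t,R>0 .$$

*Assume also (A4), and let $u_0:\mathbb R^n\to[0,1]$ be measurable.*

**(b)** *As $\varepsilon\to0$, the solutions of*
$$\partial_tu^\varepsilon+\operatorname{div}_xA(t,x,u^\varepsilon)=\varepsilon\Delta_xu^\varepsilon,\qquad u^\varepsilon(0)=u_0,$$
*converge in $L^1_{loc}([0,\infty)\times\mathbb R^n)$. The limit is the unique $\mathcal G_{vv}$-solution with datum $u_0$.*

**(c)** *Let the germs $\mathcal G(Y)$ be complete and maximal, with $g(Y;u)$ Borel in $Y$. Suppose that*
$$\theta(Y)=\sup_k|g(Y;k,k)-a^-(Y,k)|$$
*is $\mathcal H$-integrable on bounded subsets of $J$. Then there is exactly one $\mathcal G$-solution with datum $u_0$.*

The condition on $\theta$ is automatic if bounded subsets of $J$ have finite measure.

**What is new.**

* Part (a) contains the theorem of [CDD] and the uniqueness theorem of [CDDG] (see §8). It needs neither $BV$ solutions nor genuine nonlinearity, and it allows a Cantor part in $DA$.
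* Part (b) replaces the $C^2$ interfaces and $C^2$ branches of [M2] by time-dependent $BV$ fluxes, whose jump set may be dense. It also proves convergence for the plain Laplacian.
* Parts (b) and (c) answer the existence question of [CDDG] under the stated invariance, completeness and integrability conditions.
* If $\operatorname{div}_xA(\cdot,k)\in L^1_{loc}$, one may take $J=\emptyset$. Then Kruzhkov's inequalities alone give uniqueness for $BV$ fluxes, a nonlinear counterpart of Ambrosio's theorem [Am].

We do not treat a Cantor part in the divergence itself.

**Method.** Without non-degeneracy, the usual compactness and strong trace theorems do not apply. We work with measure-valued solutions [Di] and weak traces. Doubling of variables [K], with anisotropic kernels as in [B] and [Am], bounds the interface defect by a quadratic expression in the weak traces (Lemma 5). An algebraic inequality (Lemma 3) controls this expression by *linear* conditions, which survive weak limits. Compactness and strong traces then follow. In contrast with the measure-valued theory of [AKR], existence need not be known beforehand.

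## 2. Germs

Here $Y$ is fixed and $\Lambda'=1+\Lambda$. The functions $G^\pm$ are nondecreasing in the first variable, nonincreasing in the second, and $\Lambda'$-Lipschitz in each. Under (A4), $a^+=a^-$ at $0$ and at $1$.

If $k$ is a Riemann trace of $u$ with flux $c=a^\pm(k^\pm)$, then
$$\pm\operatorname{sgn}(u^\pm-k^\pm)\,(a^\pm(s)-c)\ge0\quad\text{for $s$ between $k^\pm$ and $u^\pm$}.\tag{2.1}$$
Let $k,l$ satisfy the Rankine–Hugoniot condition with fluxes $c,c'$. Then $P(k,l)=0$ if they are ordered componentwise, and
$$P(k,l)=c'-c\quad\text{if }k^-\le l^-,\ k^+\ge l^+ .\tag{2.2}$$

The first two lemmas are in substance known; see [AKR] and [AC].

**Lemma 1.** *For a complete germ, $g$ is well defined and*
$$g(u)-g(w)\le\Lambda'\max\{0,\,u^--w^-,\,w^+-u^+\}.$$
*Under (A4), $g(0,0)=a^\pm(0)$ and $g(1,1)=a^\pm(1)$.*

*Proof.* Let $k,l$ be Riemann traces of $u,w$, with fluxes $c,c'$. Suppose $c-c'$ exceeds the right-hand side. The properties of $G^-$ force $k^-<l^-$, and those of $G^+$ force $k^+>l^+$. Then $P(k,l)<0$ by (2.2), a contradiction. Taking $u=w$ shows that $g$ is well defined. Finally, (2.1) gives $a^+(0)\le g(0,0)\le a^-(0)$ and $a^-(1)\le g(1,1)\le a^+(1)$. ∎

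**Lemma 2.** *$\mathcal G_{vv}$ is a germ. Under (A4) it is complete and maximal.*

*Proof.* Let $k,l\in\mathcal G_{vv}$ have intermediate values $p,p'$ and fluxes $c,c'$. If $P(k,l)<0$, we may assume $k^-\le l^-$, $k^+\ge l^+$ and $c>c'$. Then $G^+(p,k^+)>G^+(p',l^+)$ forces $p>p'$, while $G^-(k^-,p)>G^-(l^-,p')$ forces $p<p'$. So $\mathcal G_{vv}$ is a germ.

Given $u$, the continuous function $p\mapsto G^+(p,u^+)-G^-(u^-,p)$ is $\le0$ at $0$ and $\ge0$ at $1$. Let $p$ be a zero and $c$ the common value. Choose $k^\pm$ between $p$ and $u^\pm$ with $a^\pm(k^\pm)=c$. Then $k\in\mathcal G_{vv}$, and $k$ is a Riemann trace of $u$.

Suppose now that $\mathcal G_{vv}\cup\{u\}$ is a germ, and let $c'=a^\pm(u^\pm)$. By (2.1), $0\le P(u,k)=\min(c,c')-\max(c,c')$. Thus $c=c'$, and $u\in\mathcal G_{vv}$ with the same $p$. ∎

Extend $P$ to pairs $\pi=(\pi^-,\pi^+)$ of probability measures on $[0,1]$ by
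$$P(\pi,\tilde\pi)=\langle\pi^+\otimes\tilde\pi^+,a^+(\lambda\wedge\lambda')\rangle-\langle\pi^-\otimes\tilde\pi^-,a^-(\lambda\wedge\lambda')\rangle ,$$
and identify points with Dirac masses.

**Lemma 3.** *If $\mathcal G$ is complete, then $P(\pi,\pi)\ge2\inf_{k\in\mathcal G}P(\pi,k)$ for every $\pi$.*

*Proof.* Let $u\le w$ componentwise, with Riemann traces $k,l$ and fluxes $c,c'$. We claim that
$$P(u,w)\ge P(u,l)+P(k,w).\tag{2.3}$$

First, either $k\le l$ or $c=c'$. Indeed, by monotonicity of $G^\pm$, $k^+>l^+$ implies $c\ge c'$, and $k^->l^-$ implies $c\le c'$. If only one of these two strict inequalities holds, then (2.2) and $P(k,l)\ge0$ give the reverse inequality between $c$ and $c'$. In all cases $P(k,l)=0$.

It follows that $P(u,w)-P(u,l)-P(k,w)=\Delta^+-\Delta^-$, where
$$\Delta^\pm=\int_0^1(1_{s<u^\pm}-1_{s<k^\pm})(1_{s<w^\pm}-1_{s<l^\pm})\,da^\pm(s).$$
Consider $\Delta^+$ and drop the superscripts. Since $u\le w$, the integrand vanishes a.e. except in three cases.

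* It equals $1$ on $(\max(k,l),u)$. Then $a(u)\ge\max(c,c')$ by (2.1), so $\Delta^+\ge0$.
* It equals $1$ on $(w,k\wedge l)$. Then $a(w)\le\min(c,c')$, so $\Delta^+\ge0$.
* It equals $-1$ on $(u,k)\cap(l,w)\neq\emptyset$. Then $l<k$, so $c=c'$. By (2.1), $c'\le a\le c$ on this interval, so $\Delta^+=0$.

The same argument applied to $-a^-$ gives $\Delta^-\le0$. This proves (2.3).

Since $P$ is Lipschitz in the Wasserstein distance, we may assume that $\pi^\pm$ have finite support. Let $u_s^\pm$, $0<s<1$, be the nondecreasing functions with laws $\pi^\pm$. The finitely many pairs $u_s$ are totally ordered. Choose a Riemann trace $k_s$ for each. By (2.3) and the symmetry of $P$,
$$P(\pi,\pi)=\iint P(u_s,u_r)\,ds\,dr\ge\iint\big(P(u_s,k_r)+P(k_s,u_r)\big)\,ds\,dr=2\int_0^1P(\pi,k_r)\,dr .\qquad∎$$

## 3. Weak traces of Young measures

For a Young measure $\nu=(\nu_X)_{X\in Q}$ on $[0,1]$ set
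$$V_k(X)=\langle\nu_X,F(X,\lambda\wedge k)\rangle,\qquad W(X)=\langle\nu_X\otimes\nu_X,F(X,\lambda\wedge\lambda')\rangle .$$
Call $\nu$ *controlled* if there is one Radon measure $m\ge0$ with $\operatorname{div}V_k\ge-m$ for all $k$. Then $\mu_k=\operatorname{div}V_k$ is a Radon measure. The traces $q^\pm(Y,k)=\operatorname{Tr}^\pm V_k(Y)$ can be chosen Lipschitz in $k$. A *blow-up* at $Y$ is a weak\* limit $\bar\nu$ of the Young measures $Z\mapsto\nu_{Y+hZ}$ along a sequence $h\to0$.

**Lemma 4.** *Let $\nu$ be controlled and let $\Gamma$ be a $C^1$ hypersurface. At a.e. $Y\in\Gamma$ the following hold, together with their analogues on the minus side.*

*(i) Every blow-up satisfies, for all $k$,*
$$\operatorname{div}_Z\big(1_{Z\cdot\xi>0}\langle\bar\nu_Z,F^+(Y,\lambda\wedge k)\rangle\big)=q^+(Y,k)\,\mathcal H\llcorner\xi^\perp.\tag{3.1}$$

*(ii) If $\rho\in C_c^1$ is a probability density supported in $\{0<Z\cdot\xi\le6\}$, then*
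$$\Big|\int\rho(Z)\langle\bar\nu_Z,a^+(Y,\lambda\wedge k)\rangle\,dZ-q^+(Y,k)\Big|\le6\|F\|_\infty\|\nabla_{\xi^\perp}\rho\|_{L^1}.\tag{3.2}$$

*(iii) There is a probability measure $\nu^+_Y$ with $q^+(Y,k)=\langle\nu_Y^+,a^+(Y,\lambda\wedge k)\rangle$ for all $k$.*

*Proof.* For rational $k$, almost every $Y$ is a Lebesgue point of $q^+(\cdot,k)$ and satisfies $|\mu_k|(B_r(Y)\setminus\Gamma)=o(r^n)$ [AFP, (2.41)]. Rescaling (1.1) at such a point gives (3.1) for rational $k$, hence for all $k$.

For (ii), test (3.1) with $\Phi(Z)=\int_0^\infty\rho(Z+s\xi)\,ds$. We have $\partial_\xi\Phi=-\rho$ and $\int_{\xi^\perp}\Phi=1$. The $L^1$ norm of $\nabla_{\xi^\perp}\Phi$ on the half-space is at most $6\|\nabla_{\xi^\perp}\rho\|_{L^1}$.

For (iii), dilate $\rho$ along $\xi^\perp$ and take a limit point of $\int\rho\,\bar\nu_Z\,dZ$. ∎

Put $f^\pm(k)=\nu_Y^\pm((k,1])$ and $\beta^\pm=\langle\nu_Y^\pm\otimes\nu_Y^\pm,a^\pm(\lambda\wedge\lambda')\rangle=\langle\nu_Y^\pm,q^\pm\rangle$. Then
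$$q^\pm(k)=a^\pm(0)+\int_0^kf^\pm\,da^\pm,\qquad\beta^\pm=a^\pm(0)+\int_0^1(f^\pm)^2\,da^\pm.\tag{3.3}$$
We have $f^\pm=\partial_kq^\pm/\partial_ka^\pm$ a.e. where $\partial_ka^\pm\ne0$. So $\beta^\pm$ is measurable in $Y$ and does not depend on the choice of $\nu_Y^\pm$.

**A layer formula.** In rotated coordinates $(y,z)\in\mathbb R^{N-1}\times\mathbb R$, write locally $\Gamma=\{\zeta=0\}$, where $\zeta=z-\gamma(y)$, $\gamma\in C^1$ and $\xi=\nabla\zeta/|\nabla\zeta|$. Put $Y=(y,\gamma(y))$, so that $d\mathcal H=|\nabla\zeta|\,dy$. Write $Z=(Z',Z_N)$. Fix a smooth radial probability density $\psi$ supported in the unit ball of $\mathbb R^{N-1}$, and let $\psi_L=L^{1-N}\psi(\cdot/L)$ for $L\ge1$.

Let $B_h$ be fields whose averages of $|B_h|$ over balls of radius $h$ are locally bounded, uniformly in $h$. For $\varphi\in C_c(Q)$ supported in the chart, $\vartheta\in C_c(\mathbb R)$ and fixed $L$,
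$$\frac1h\int\varphi\,\vartheta\Big(\frac\zeta h\Big)B_h\cdot\nabla\zeta\,dX=\int\varphi(Y)\int B_h(Y+hZ)\cdot\nabla\zeta(Y)\,\vartheta(\nabla\zeta(Y)\cdot Z)\,\psi_L(Z')\,dZ\,dy+o(1).\tag{3.4}$$
Indeed, $h^{-1}\int\Phi\,dX=\iint\Phi(Y+hZ)\psi_L(Z')\,dZ\,dy$ for every integrable $\Phi$. Moreover $\varphi$ and $\nabla\zeta$ are continuous, and $\zeta(Y+hZ)/h\to\nabla\zeta(Y)\cdot Z$ locally uniformly.

## 4. Doubling of variables and proof of (a)

Let $\nu$ be controlled. Let $K\in C_c^\infty(\mathbb R^N)$ be a probability density, put $K_h=h^{-N}K(\cdot/h)$, and define
$$W_h(X)=\int K(Z)\langle\nu_X\otimes\nu_{X+hZ},F(X,\lambda\wedge\lambda')\rangle\,dZ .$$
By continuity of translations, the Wasserstein distance between $\nu_{X+hZ}$ and $\nu_X$ tends to $0$ in $L^1_{loc}$. Hence $W_h\to W$ in $L^1_{loc}$.

Let $0\le\varphi\in C_c^1(Q)$, let $h$ be small, and set $\Phi(X,X')=\varphi(X)K_h(X'-X)$. Integration by parts gives
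$$\begin{aligned}\langle\operatorname{div}W_h,\varphi\rangle={}&\iint\langle\mu_k,\Phi(\cdot,X')\rangle\,\nu_{X'}(dk)\,dX'+\iint\langle\mu_k,\Phi(X,\cdot)\rangle\,\nu_X(dk)\,dX\\&+\iint\varphi(X)\,\nabla K(Z)\cdot\langle\nu_X\otimes\nu_{X+hZ},S_h(X,Z,\lambda\wedge\lambda')\rangle\,dZ\,dX,\end{aligned}\tag{4.1}$$
where $S_h(X,Z,k)=(F(X+hZ,k)-F(X,k))/h$.

Let $M^a=M\,d\sigma/dX$, which lies in $L^1_{loc}(Q;C[0,1])$ and has trace $d$. Let $\sigma^s$ be the singular part of $\sigma$. Split $S_h=S_h^a+S_h^s$, with
$$S_h^a(X,Z,k)=\int_0^1M^a(X+\tau hZ,k)Z\,d\tau .$$
As a measure in $X$, $S_h^s$ is the corresponding average of translates of $M(\cdot,k)Z\,\sigma^s$. Taking the supremum over rational $k$ and using continuity in $k$, we get for every vector $e$
$$\int\varphi\,\sup_k|e\cdot S^s_h|\,dX\le\int_0^1\!\!\int\varphi(Y-\tau hZ)\sup_k|e\cdot M(Y,k)Z|\,d\sigma^s(Y)\,d\tau.\tag{4.2}$$
The analogous bound holds for $S_h^a$. In particular,
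$$\langle\operatorname{div}W_h,\varphi\rangle\ge-C_K\int\sup_{\tau\in[0,1],\,Z\in\operatorname{supp}K}\varphi(Y-\tau hZ)\;d(m+\sigma)(Y).\tag{4.3}$$

**Lemma 5.** *If $\nu$ is controlled, then $\operatorname{div}W$ is a Radon measure. On every $C^1$ hypersurface,*
$$\operatorname{Tr}^+W\ge\beta^+\quad\text{and}\quad\operatorname{Tr}^-W\le\beta^-\qquad\mathcal H\text{-a.e.}$$

*Proof.* Letting $h\to0$ in (4.3) gives $\operatorname{div}W\ge-C_K(m+\sigma)$, so $\operatorname{div}W$ is a measure. By reversing the orientation, it suffices to treat the plus side.

Fix $L$ and work in a chart with $|\nabla\gamma|\le1/L$. Countably many such charts cover $\Gamma$. Take $K(Z)=\psi_L(Z')\kappa(Z_N)$, where $\kappa$ is a fixed smooth probability density supported in $[-1,1]$. Fix a smooth nondecreasing $\omega$ with $\omega=0$ on $(-\infty,3]$ and $\omega=1$ on $[4,\infty)$.

Apply (4.3) to $\varphi\,\omega(\zeta/h)$. The shifts in (4.3) change $\zeta$ by at most $2h$, so only $\{\zeta>0\}$ contributes on the right. By (3.4),
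$$-\int_{\zeta>0}W\cdot\nabla\varphi\,dX+C_K\int_{\zeta>0}\varphi\,d(m+\sigma)\ge\liminf_{h\to0}\int_\Gamma\varphi\,I_h\,d\mathcal H,\tag{4.4}$$
where
$$I_h(Y)=\int\rho_Y(Z)\,W_h(Y+hZ)\cdot\xi(Y)\,dZ,\qquad\rho_Y(Z)=\omega'(\nabla\zeta(Y)\cdot Z)\,\psi_L(Z').$$

Fix $Y$ as in Lemma 4. Every sequence $h\to0$ has a subsequence that produces a blow-up $\bar\nu$. Along it, $\nu_{Y+hZ}\otimes\nu_{Y+h\tilde Z}$ converges weakly\* to $\bar\nu_Z\otimes\bar\nu_{\tilde Z}$ in the variables $(Z,\tilde Z)$, and the rescaled flux converges strongly. Hence
$$I_h(Y)\to\iint\rho_Y(Z)K(\tilde Z-Z)\,\langle\bar\nu_Z\otimes\bar\nu_{\tilde Z},a^+(Y,\lambda\wedge\lambda')\rangle\,d\tilde Z\,dZ .$$

The probability densities $\rho_Y$ and $K(\cdot-Z)$, for $Z\in\operatorname{supp}\rho_Y$, are admissible in (3.2). Their derivatives along $\xi^\perp$ have $L^1$ norm $O(1/L)$, with a constant independent of $L$ and of the chart. Applying (3.2) in $\tilde Z$ shows that the limit equals $\langle\pi,q^+\rangle+O(1/L)$, where $\pi=\int\rho_Y\bar\nu_Z\,dZ$. Applying (3.2) to $\rho_Y$ gives
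$$\langle\pi,q^+\rangle=\int\langle\pi,a^+(\lambda\wedge k)\rangle\,\nu_Y^+(dk)=\beta^++O(1/L).$$

The $I_h$ are uniformly bounded. By Fatou's lemma, the right side of (4.4) is at least $\int_\Gamma\varphi\,(\beta^+-C/L)\,d\mathcal H$. This is an inequality between measures. Restricting it to $\Gamma$ and using (1.1) gives $\operatorname{Tr}^+W\ge\beta^+-C/L$. Let $L\to\infty$. ∎

The measure-valued form of (E1) is:

* **(M1)** $\operatorname{div}V_1=0$, and $\operatorname{div}V_k\ge\nu((k,1])\,d(\cdot,k)-m$ for all $k$, with $m\ge0$ a Radon measure concentrated on $J$.

**Proposition 6.** *If $\nu$ satisfies (M1), then $\operatorname{div}W\ge0$ on $Q\setminus J$. If also $\beta^+\ge\beta^-$ a.e. on $J$, then $\operatorname{div}W\ge0$ on $Q$.*

*Proof.* The Young measure $\nu$ is controlled. Approximating $k$ from below, we also have $\mu_k\ge\nu([k,1])\,d(\cdot,k)-m$ for $k>0$. This holds for $k=0$ too, once we add $C\sigma\llcorner J$ to $m$.

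Use (M1) in the first term of (4.1) and this variant in the second. The sum of the two terms is at least
$$\iint\Phi\,\big\langle\nu_X\otimes\nu_{X'},\,1_{\lambda>\lambda'}\,d(X,\lambda')+1_{\lambda'\ge\lambda}\,d(X',\lambda)\big\rangle\,dX\,dX'-2\int\varphi\,dm+o(1).$$
The function in the bracket differs from $d(X,\lambda\wedge\lambda')$ by at most $\sup_k|d(X',k)-d(X,k)|$. By continuity of translations in $L^1_{loc}(Q;C[0,1])$, the double integral tends to
$$\int\varphi\,\langle\nu_X\otimes\nu_X,d(X,\lambda\wedge\lambda')\rangle\,dX .$$
The contribution of $S_h^a$ to (4.1) tends to the opposite quantity, because $\int\partial_iK\,Z_j\,dZ=-\delta_{ij}$. With (4.2) we obtain
$$\operatorname{div}W\ge-2m-\Theta_K\,\sigma^s,\qquad\Theta_K(Y)=\int\sup_k|\nabla K(Z)\cdot M(Y,k)Z|\,dZ.\tag{4.5}$$

Alberti's theorem [Al] states that the density of the singular part of the derivative of a $BV$ map has rank one. Apply it to $(F(\cdot,k_1),\dots,F(\cdot,k_j))$ for all finite sets of rationals. For $\sigma^s$-a.e. $Y$ we get one unit vector $\xi$ such that $M(Y,k)Z=\eta(k)\,(\xi\cdot Z)$ for all $k$. For $\sigma^s$-a.e. $Y\notin J$, (A3) gives $\eta(k)\cdot\xi=0$.

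Take the kernel $\psi_L(Z')\kappa(Z_N)$ with its $N$-th axis along $\xi$. Only derivatives of $\psi_L$ then enter $\Theta_K(Y)$, so $\Theta_K(Y)\le C/L$. Also, $\Theta_K(Y)$ depends continuously on the axis. Consider the countable family of these kernels with $L\in\mathbb N$ and axes in a countable dense set. The infimum of $\Theta_K$ over this family vanishes $\sigma^s$-a.e. off $J$. So (4.5) gives the first assertion.

On $J$, (1.1) gives $\operatorname{div}W=(\operatorname{Tr}^+W-\operatorname{Tr}^-W)\,\mathcal H$. Lemma 5 now gives the second assertion. ∎

**Proof of (a).** The Young measure $\nu=\frac12(\delta_u+\delta_w)$ satisfies (M1). By (E2) we may take $\nu_Y^\pm=\frac12(\delta_{u^\pm}+\delta_{w^\pm})$. Then
$$\beta^+-\beta^-=\tfrac12P\big((u^-,u^+),(w^-,w^+)\big)\ge0 .$$
Since $W=\frac14F(\cdot,u)+\frac14F(\cdot,w)+\frac12F(\cdot,u\wedge w)$, Proposition 6 yields
$$\operatorname{div}\big(F(\cdot,u)-F(\cdot,u\wedge w)\big)\le0 .$$
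The time component of this field is $(u-w)_+$, and its space component is bounded by $\Lambda(u-w)_+$. Integration over a cone gives (a). The same proof works on a finite time interval. ∎

## 5. Measure-valued solutions are solutions

**Proposition 7.** *Let the germs be complete and maximal. Let $\nu$ satisfy (M1) and the following two conditions.*

* **(M2)** *For a.e. $Y\in J$ and all $k\in\mathcal G(Y)$, $\;q^+(Y,k^+)\ge q^-(Y,k^-)$.*
* **(M3)** *For all $k\in[0,1]$ and $0\le\varphi\in C_c^\infty(\mathbb R^n)$,*
$$\operatorname*{ess\,limsup}_{t\to0}\int\varphi\,\langle\nu_{t,x},|\lambda-k|\rangle\,dx\le\int\varphi\,|u_0-k|\,dx .$$

*Then $\nu=\delta_u$, where $u$ is a $\mathcal G$-solution with datum $u_0$.*

In particular, for such germs (E2) may be replaced by (M2), which presupposes no strong traces. Recovering traces after the uniqueness argument, as in Step 2 below, is in the spirit of [IV].

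*Proof.* *Step 1: $\nu$ is a Dirac mass.* Apply (M3) with a partition of unity $\varphi_i$ on $B_R$ and constants $k_i$ for which $\sum_i\int\varphi_i|u_0-k_i|$ is arbitrarily small. This gives
$$\operatorname*{ess\,lim}_{t\to0}\int_{B_R}\langle\nu_{t,x},|\lambda-u_0(x)|\rangle\,dx=0.\tag{5.1}$$
Lemma 3 and (M2) give $\beta^+\ge\beta^-$ on $J$. By Proposition 6, $\operatorname{div}(V_1-W)\le0$. The time component of $V_1-W$ is $e=\frac12\langle\nu\otimes\nu,|\lambda-\lambda'|\rangle$, and its space component is bounded by $\Lambda e$. Integration over cones and (5.1) give $e=0$. Thus $\nu=\delta_u$, and (E1) holds.

*Step 2: traces.* For rationals $0\le k<l\le1$, let $T(s)=\max(s,k)\wedge l$ and $v=T(u)$. For every $s\in[0,1]$,
$$F(\cdot,v\wedge s)=F(\cdot,u\wedge T(s))-F(\cdot,u\wedge k)+F(\cdot,k\wedge s).$$
So $\delta_v$ is controlled, by the measure $m+C\sigma+|\mu_k|$. Its weak traces are represented by the images of $\nu_Y^\pm$ under $T$, and its field $W$ is $F(\cdot,v)$. Lemma 5 and (3.3), applied to $\delta_v$, give a.e. on $J$
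$$\pm\int_k^lf^\pm(1-f^\pm)\,da^\pm\ge0.\tag{5.2}$$
On the other hand, $q^+(1)=q^-(1)$ because $\operatorname{div}V_1=0$. Hence
$$\int_0^1f^+(1-f^+)\,da^+-\int_0^1f^-(1-f^-)\,da^-=\beta^--\beta^+\le0 .$$
Together with (5.2), this forces $f^\pm(1-f^\pm)\,\partial_ka^\pm=0$ a.e. in $[0,1]$. So $a^\pm$ is constant on the convex hull of $\operatorname{supp}\nu_Y^\pm$.

Pick any $u^\pm\in\operatorname{supp}\nu_Y^\pm$. Then $q^\pm(k)=a^\pm(u^\pm\wedge k)$ for all $k$. The pair $(u^-,u^+)$ satisfies the Rankine–Hugoniot condition, and by (M2) adding it to $\mathcal G(Y)$ gives a germ. By maximality it lies in $\mathcal G(Y)$. This is (E2).

*Step 3: continuity in time.* Let $t_0>0$ and $\Gamma=\{t=t_0\}$. Here $a^\pm(k)=k$, and the only complete germ is the diagonal. Condition (M2) holds for this germ on $\Gamma\cap J$ by assumption, and on $\Gamma\setminus J$ by (M1). So Lemma 3 and Step 2 apply on $\Gamma$. They give a function $u(t_0,\cdot)$ with $q^+(k)=q^-(k)=u(t_0,\cdot)\wedge k$.

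For $\varphi\in C^1_c(\mathbb R^n)$, the function $t\mapsto\int\varphi\,(u\wedge k)\,dx$ is locally $BV$, with one-sided limits $\int\varphi\,q^\pm(k)\,dx$ at $t_0$. These limits coincide. So the functions $u(t_0,\cdot)$ form a representative of $u$ for which $t\mapsto u(t)\wedge k$ is weakly\* continuous for every $k$. Since $u^2=2\int_0^1(u-u\wedge k)\,dk$, both $u$ and $u^2$ are weakly\* continuous. Hence $u$ is continuous in $L^1_{loc}$ for $t>0$. Continuity at $t=0$ follows from (5.1). ∎

## 6. Vanishing viscosity: proof of (b)

Extend $A$ so that it is constant in $k$ on $(-\infty,0]$ and on $[1,\infty)$. Put $\mathcal L_\varepsilon w=\operatorname{div}F(\cdot,w)-\varepsilon\Delta_xw$. Duhamel's formula and the contraction principle give a unique solution $u^\varepsilon$ that is bounded on finite time intervals. By the energy estimate it lies in $C_tL^2_{loc}\cap L^2_{loc}H^1_{loc}$.

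We use the parabolic Kato inequality, which needs only (A1). Let $u,w\in L^2_{loc}H^1_{loc}$ be locally bounded. Suppose $\mathcal L_\varepsilon u=0$ and $\mathcal L_\varepsilon w=r^a+r^s$, a Radon measure split into its absolutely continuous and singular parts. Then
$$\mathcal L_\varepsilon(u\wedge w)\ge1_{u>w}\,r^a-|r^s|.\tag{6.1}$$
To see this, test the difference of the equations with $\varphi H_\delta(u-w)$, where $\varphi\ge0$ and $H_\delta(s)=\min(s_+/\delta,1)$. All terms lie in $L^2_{loc}H^{-1}_{loc}$, so this is allowed. Mollifying the test function shows that its pairing with $\mathcal L_\varepsilon w$ is at least $\int\varphi H_\delta\,r^a-\int\varphi\,d|r^s|$. The viscous term containing $H_\delta'$ has a favourable sign. The flux term containing $H_\delta'$ is bounded by $\Lambda\int_{0<u-w<\delta}\varphi|\nabla_x(u-w)|$, which tends to $0$ with $\delta$. This gives (6.1).

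By (A4), the constants $0$ and $1$ are solutions. Inequality (6.1), the weight $\exp(-\sqrt{1+|x|^2})$ and Gronwall's lemma give $0\le u^\varepsilon\le1$.

Let $\nu$ be the Young measure generated by a sequence $\varepsilon\to0$. We verify (M1)–(M3) for $\mathcal G_{vv}$. Lemma 2, Proposition 7 and part (a) then give strong convergence of the whole family.

**Step 1: (M1) and (M3).** With $w=k$, (6.1) reads
$$\mathcal L_\varepsilon(u^\varepsilon\wedge k)\ge1_{u^\varepsilon>k}\,d(\cdot,k)-|a^+(\cdot,k)-a^-(\cdot,k)|\,\mathcal H\llcorner J.\tag{6.2}$$
The last measure is at most $C\sigma\llcorner J$. For all but countably many $k$, $1_{u^\varepsilon>k}$ converges weakly\* to $\nu((k,1])$. This gives (M1) for those $k$, and for the others by right continuity. Since $|u-k|=u+k-2(u\wedge k)$, we also get, for $\varepsilon\le1$,
$$\int\varphi|u^\varepsilon(t)-k|\,dx\le\int\varphi|u_0-k|\,dx+C_\varphi\big(t+\sigma((0,t]\times\operatorname{supp}\varphi)\big).$$
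This gives (M3).

Where the normal to $J$ is parallel to the time axis, $a^+=a^-$ and $\mathcal G_{vv}$ is the diagonal. There (M2) follows from the limit of (6.2). At the other points we compare with viscous profiles, as in [AKR0]. We make the comparison only after blowing up at scale $\varepsilon$, so no curvature of the interface enters.

**Step 2: comparison with a profile.** Take a chart $\Gamma=\{\zeta=0\}$ as in §3. Put $b^\pm=|\nabla\zeta|\,a^\pm$ and $\alpha=|\nabla_x\zeta|^2$.

A *profile* is a Lipschitz function $U:\mathbb R\to[0,1]$, monotone on each half-line, with $U'\in BV$ and $U(s)=k^\pm$ for $\pm s\ge R$, for some $R$. Let $\operatorname{Res}(Y,U)$ be the total variation on $\mathbb R$ of
$$j(s)=b^{\operatorname{sgn}s}(Y,U(s))-\alpha(Y)U'(s).$$
We claim that, for each profile,
$$|\nabla\zeta(Y)|\,\big(q^+(Y,k^+)-q^-(Y,k^-)\big)\ge-\operatorname{Res}(Y,U)\quad\text{for a.e. }Y\in\Gamma.\tag{6.3}$$

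Set $v_\varepsilon=u^\varepsilon\wedge U(\zeta/\varepsilon)$ and $B_\varepsilon=F(\cdot,v_\varepsilon)-\varepsilon(0,\nabla_xv_\varepsilon)$. In distributions,
$$B_\varepsilon\to B=1_{\zeta>0}V_{k^+}+1_{\zeta<0}V_{k^-}.$$
Let $\chi\in C_c^\infty(\mathbb R;[0,1])$ equal $1$ near $[-R,R]$, and let $\varphi\ge0$ be a test function supported in the chart. Near the support of $1-\chi(\zeta/\varepsilon)$, the function $U(\zeta/\varepsilon)$ is locally constant. So (6.2) gives
$$\langle\operatorname{div}B_\varepsilon,\varphi\,(1-\chi(\zeta/\varepsilon))\rangle\ge-C\int_{Q\setminus\Gamma}\varphi\,d\sigma.\tag{6.4}$$

The function $Z\mapsto u^\varepsilon(Y+\varepsilon Z)$ solves the equation with viscosity $1$ and flux $F(Y+\varepsilon Z,\cdot)$. By the local energy estimate, its spatial gradient is uniformly bounded in $L^2$ on unit balls. The same then holds for $B_\varepsilon(Y+\varepsilon\,\cdot)$. By (3.4),
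$$\langle\operatorname{div}B_\varepsilon,\varphi\,\chi(\zeta/\varepsilon)\rangle=\int\varphi(Y)I_\varepsilon(Y)\,dy+o(1),\tag{6.5}$$
where the functions
$$I_\varepsilon(Y)=-\int B_\varepsilon(Y+\varepsilon Z)\cdot\nabla\zeta(Y)\,\chi'(\nabla\zeta(Y)\cdot Z)\,\psi_L(Z')\,dZ$$
are uniformly bounded.

Fix $Y$ at which $F^\pm$ exist, and write $s=\nabla\zeta(Y)\cdot Z$. By the Aubin–Lions lemma, every subsequence of the rescaled solutions has a further subsequence converging in $L^2_{loc}(\mathbb R^N)$, with spatial gradients converging weakly. The limit $\bar u$ solves the equation with viscosity $1$ and flux $\bar F(Z,k)=F^{\operatorname{sgn}s}(Y,k)$. The rescaled fields $B_\varepsilon$ converge weakly to
$$\bar B=\bar F(\cdot,\bar u\wedge U(s))-\big(0,\nabla_x(\bar u\wedge U(s))\big).$$
The function $U(s)$ solves the same equation with the measure $Dj\otimes dZ'$ as source. By (6.1), $\operatorname{div}\bar B\ge-|Dj|\otimes dZ'$.

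Test this inequality with $\chi(s)\psi_L(Z')$. The term containing $\nabla\psi_L$ is $O(1/L)$, because $\bar B$ is uniformly bounded in $L^2$ on unit balls. Therefore $\liminf I_\varepsilon(Y)\ge-\operatorname{Res}(Y,U)-C/L$. Add (6.4) and (6.5), apply Fatou's lemma, and let $L\to\infty$:
$$\langle\operatorname{div}B,\varphi\rangle\ge-C\int_{Q\setminus\Gamma}\varphi\,d\sigma-\int\varphi(Y)\operatorname{Res}(Y,U)\,dy .$$
Restricting to $\Gamma$ and using (1.1) proves (6.3).

**Step 3: choice of the profile.** Let $Y_0\in J\cap\Gamma$ satisfy $\alpha(Y_0)>0$. Assume that $Y_0$ is a Lebesgue point of the maps $Y\mapsto b^\pm(Y,\cdot)\in W^{1,1}(0,1)$ and $Y\mapsto q^\pm(Y,\cdot)\in C[0,1]$. These are bounded measurable maps into separable Banach spaces, so this excludes only a null set.

Since $U$ is monotone on each half-line,
$$|\operatorname{Res}(Y,U)-\operatorname{Res}(Y_0,U)|\le C_U\Big(\sum_\pm\|b^\pm(Y,\cdot)-b^\pm(Y_0,\cdot)\|_{W^{1,1}}+|\alpha(Y)-\alpha(Y_0)|\Big).$$
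Averaging (6.3) around $Y_0$ shows that it holds at $Y_0$ for *every* profile.

Let $k\in\mathcal G_{vv}(Y_0)$ have intermediate value $p$, and put $c=b^\pm(Y_0,k^\pm)$. Set $\tau^+=\operatorname{sgn}(k^+-p)$ and $\tau^-=\operatorname{sgn}(p-k^-)$. Then $\tau^\pm(b^\pm-c)\ge0$ between $p$ and $k^\pm$. For $\delta>0$, solve
$$\alpha(Y_0)\,U'=b^\pm(Y_0,U)-c+\tau^\pm\delta\quad\text{for }\pm s>0,\qquad U(0)=p,$$
until $U$ reaches $k^\pm$, which happens at a finite $s$. Continue $U$ by constants. This is a profile with $\operatorname{Res}(Y_0,U)\le4\delta$. Letting $\delta\to0$ in (6.3) gives (M2) at $Y_0$. Countably many charts cover almost all of $J$, so (b) is proved. ∎

## 7. General germs: proof of (c)

We construct a Young measure satisfying (M1)–(M3) by a monotone finite volume scheme in space-time.

**The scheme.** Cover almost all of $J$ by entire $C^1$ graphs $\Gamma_1,\Gamma_2,\dots$, each with Lipschitz constant at most $1$ in its own coordinates. Divide $Q$ into cubes of side $h$, with faces on $t\in h\mathbb N$ and $x_l\in h(\mathbb Z+\frac12)$. For all but countably many $h$ these faces meet $J$ in a null set. We let $h\to0$ through such values.

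Split each cube into finitely many *cells* $D$, according to the side of $\Gamma_i$ on which a point lies, for all $i\le h^{-1/2}$. Discard null cells. The cells have finite perimeter. Write $\partial^*D$ for the reduced boundary, $\mathbf n$ for the outer normal, $D^1$ for the set of density one, and $D^0=\partial^*D\cap\{t=0\}$. Almost every point of $\partial^*D\cap Q$ lies on the reduced boundary of exactly one other cell $D'$ [AFP, Theorem 4.17].

Let $v$ be constant on cells, with values in $[0,1]$. Define the numerical flux out of $D$ as follows.

* On $J$ it is $(\mathbf n\cdot\xi)\,g(Y;v^-,v^+)$, where $v^\pm$ are the values of $v$ on the two sides.
* Off $J$ it is $\frac12\big(F(Y,v_D)+F(Y,v_{D'})\big)\cdot\mathbf n+\frac{\Lambda'}2(v_D-v_{D'})$. By (A3), the two traces of $F\cdot\mathbf n$ agree there.

Let $R_D(v)$ be the integral of the numerical flux over $\partial^*D\cap Q$. The scheme is
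$$R_D(u^h)=\int_{D^0}u_0\,dx\qquad\text{for all cells }D.\tag{7.1}$$
We need three properties of $R_D$.

*Monotonicity.* By Lemma 1, $R_D$ is a Lipschitz function of finitely many cell values. It is nonincreasing in each $v_{D'}$ with $D'\ne D$.

*Consistency.* Let $\varphi\in C_c^\infty(\mathbb R^N)$, and let $\varphi_D$ be its value at the centre of the cube containing $D$. Then, uniformly in $v$,
$$\sum_D\varphi_DR_D(v)=-\int_QF(X,v)\cdot\nabla\varphi\,dX+O(h^{1/2}).\tag{7.2}$$
Indeed, fluxes inside a cube cancel, and the flux through a cube face is multiplied by a difference of $\varphi$ of size $O(h)$. Near $\operatorname{supp}\varphi$, only $O(h^{1/2-N})$ cubes are split or touch $\{t=0\}$. They contribute $O(h^{1/2})$. For any other cube $D$, the integral of $F(\cdot,v_D)\cdot\mathbf n$ over a face differs from $h^{-1}\int_DF(\cdot,v_D)\cdot\mathbf n\,dX$ by at most $C\sigma(D)$. So the centred part of the flux gives the integral in (7.2), up to the stated error. The part containing $\Lambda'$ is $O(h^{1/2})$ after a second summation by parts.

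*Gauss–Green formula.* Let $E_D(v)$ be the numerical flux minus the inner trace of $F(\cdot,v_D)\cdot\mathbf n$. Then
$$R_D(v)=v_D|D^0|+\big(\operatorname{div}F(\cdot,v_D)\big)(D^1)+\int_{\partial^*D\cap Q}E_D(v)\,d\mathcal H.\tag{7.3}$$
Off $J$, $E_D(v)$ vanishes wherever $v_D=v_{D'}$. Put $m=\theta\,\mathcal H\llcorner J+C\sigma\llcorner J$. For a constant $k$ we get
$$\Big|R_D(k)-k|D^0|-\int_Dd(X,k)\,dX\Big|\le m(D^1\cup\partial^*D).\tag{7.4}$$
By (A4) and Lemma 1, $R_D(0)=0$ and $R_D(1)=|D^0|$.

**Solving the scheme.** For sufficiently small $\tau_D>0$, the map
$$v\mapsto\Big(v_D-\tau_D\big(R_D(v)-\textstyle\int_{D^0}u_0\big)\Big)_D$$
preserves order. It maps $0$ to a function $\ge0$ and $1$ to a function $\le1$. Its iterates starting from $0$ therefore increase to a solution $u^h$ of (7.1) with values in $[0,1]$. Let $\nu$ be a Young measure generated by a sequence of these solutions.

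**Passing to the limit.** As in [CM], monotonicity gives, for any cellwise constant $w$,
$$R_D(u^h\wedge w)\ge\begin{cases}R_D(u^h)&\text{if }u^h_D\le w_D,\\ R_D(w)&\text{if }u^h_D>w_D.\end{cases}\tag{7.5}$$

Take $w=k$, multiply by $\varphi_D\ge0$ and sum. Each point lies in at most two of the sets $D^1\cup\partial^*D$. So (7.1), (7.2) and (7.4) give
$$-\int_QV_k\cdot\nabla\varphi\ge\int\varphi(0,x)\,(u_0\wedge k)\,dx+\int_Q\varphi\,\nu((k,1])\,d(\cdot,k)\,dX-2\int\varphi\,dm .$$
As in §6, this holds first for all but countably many $k$, and then for all $k$. Also, (7.1) and (7.2) give $-\int_QV_1\cdot\nabla\varphi=\int\varphi(0,x)u_0\,dx$. These two relations imply (M1) and (M3).

Now fix $i$ and rational $k^\pm$, and let $w=k^\pm$ on the two sides of $\Gamma_i$. For small $h$, $w$ is constant on cells. Away from $t=0$, (7.5) gives $R_D(u^h\wedge w)\ge-|R_D(w)|$. Across cell boundaries off $\Gamma_i$ the function $w$ does not jump, and no set $D^1$ meets $\Gamma_i$. Hence (7.2) and (7.3) give
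$$\operatorname{div}\langle\nu,F(\cdot,\lambda\wedge w)\rangle\ge-C(\sigma+m)\llcorner(Q\setminus\Gamma_i)-r\,\mathcal H\llcorner\Gamma_i .$$
Here $r$ is bounded, and on $J\cap\Gamma_i$, oriented like $\Gamma_i$,
$$r=|g(Y;k^-,k^+)-a^-(Y,k^-)|+|g(Y;k^-,k^+)-a^+(Y,k^+)| .$$
Restricting to $J\cap\Gamma_i$ gives $q^+(Y,k^+)-q^-(Y,k^-)\ge-r$. For a.e. $Y$ this holds for all rational pairs, and so for all pairs by continuity.

A pair $k\in\mathcal G(Y)$ is its own Riemann trace, so $r=0$ for it. This is (M2). Proposition 7 gives existence, and (a) gives uniqueness. ∎

## 8. Relation with the earlier definitions

**Strong traces.** If some blow-up of $u$ at $Y$ equals the constants $u^\pm$ on the two half-spaces, then (3.1) gives $q^\pm(k)=a^\pm(u^\pm\wedge k)$.

Conversely, assume this identity and let $\bar\nu$ be any blow-up. Differentiate (3.1) in $k$. For a.e. $k$, the function
$$1_{Z\cdot\xi>0}\big(\bar\nu_Z((k,1])-1_{k<u^+}\big)$$
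is constant in the direction $\partial_kF^+(Y,k)$. If $\partial_ka^+(Y,k)\ne0$, this direction is transversal to $\xi^\perp$, so the function vanishes. Thus, on the plus side, $\bar\nu$ is supported in the largest interval containing $u^+$ on which $a^+$ is constant. The minus side is the same.

So (E2) gives strong traces modulo such intervals, as in [P1]. If there are no such intervals, $u^\pm$ are the one-sided approximate limits of $u$.

**The solutions of [CDDG].** Hypotheses (H1), (H2), (H4) and (H5), common to [CDD] and [CDDG], imply (A1)–(A3) on any bounded range of states. Take $J$ to be their jump set. The $\mathcal G$-entropy solutions of [CDDG] satisfy (E1) and have piecewise constant blow-ups in the germ. They are therefore $\mathcal G$-solutions, and (a) contains their uniqueness theorem.

**The solutions of [CDD].** Written with Kruzhkov entropies, the entropy condition of [CDD] is
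$$\operatorname{div}F(\cdot,u\wedge k)\ge1_{\hat u>k}\operatorname{div}F(\cdot,k)\quad\text{for all }k,\tag{8.1}$$
for some Borel representative $\hat u$ of the weak solution $u$. It implies (E1). If $u$ has traces $u^\pm$ with flux $c=a^\pm(u^\pm)$, then on $J$ it reads
$$(1_{k<u^+}-1_{k<\hat u})(a^+(k)-c)+(1_{k<\hat u}-1_{k<u^-})(a^-(k)-c)\ge0.\tag{8.2}$$

Let $p$ be the point nearest to $\hat u$ in the closed interval between $u^-$ and $u^+$. For $k$ strictly between $u^-$ and $p$ only the second term is present. For $k$ strictly between $p$ and $u^+$ only the first is present. Hence $G^-(u^-,p)=c=G^+(p,u^+)$, that is, $(u^-,u^+)\in\mathcal G_{vv}$. Every $BV$ entropy solution of [CDD] is therefore a $\mathcal G_{vv}$-solution. Part (a) recovers their theorem without their hypotheses (H3), (H6) and (H7).

Conversely, a pair in $\mathcal G_{vv}$ satisfies (8.2) with $\hat u=p$. It then also satisfies (8.2) with the measurable choice $\hat u=\inf\{s:\ q^+\ge q^-\text{ on }[s,1]\}\le p$. So the limit in (b) satisfies (8.1). If a $BV$ entropy solution in the sense of [CDD] exists, it is this limit. We do not claim that (8.1) alone, without (E2) or (M2), gives uniqueness among all bounded functions.
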